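\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Nilpotent Galois groups of every class]
{Nilpotent Galois groups of every class\\ that do not determine the number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023, Koymans and Pagano found five imaginary quadratic fields whose
maximal nilpotent extensions of class $2$ have isomorphic Galois groups,
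and asked whether higher classes can be treated.
For every $c$, we consider the maximal nilpotent extension of class $c$
in which commutators of tame inertia elements above a common prime are central
of order at most~$2$. For $c\le2$ this condition is empty.
We prove that, for every $c$, the Galois group of this extension
is the same for the five fields and for many others, of varying class numbers.
The question for the unrestricted extensions of class $c\ge3$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Neukirch and Uchida \cite[Chapter XII]{NSW}, a number
field $K$ can be recovered from its absolute Galois group $G_K$.
Much smaller quotients of $G_K$ are now known to suffice.
Sa\"idi and Tamagawa \cite{ST} showed this for the maximal $3$-step
solvable quotient. Shimizu \cite{Shi} proved it for the maximal pro-$2$
quotient under the weak $2$-adic Schanuel conjecture, and has announced an
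unconditional proof. His result applies all the more to the maximal
pronilpotent quotient, which is the projective limit of the
groups $G_K/\gamma_{c+1}$ defined by the lower central series
$G_K=\gamma_1\supset\gamma_2\supset\cdots$.

The first groups in this projective system behave quite differently.
Onabe \cite{Ona} found nonisomorphic imaginary quadratic fields with the same
abelian quotient $G_K/\gamma_2$. Angelakis and Stevenhagen \cite{AS} proved
that this quotient is isomorphic to $\Zhat^2\times\prod_{n\ge1}\Z/n\Z$ for
every imaginary quadratic $K\ne\Q(i),\Q(\sqrt{-2})$ whose Hilbert class field
lies in the compositum of its $\Z_p$-extensions.
Koymans and Pagano \cite{KP} then showed that $G_K/\gamma_3$ is the same for
the fields of discriminant $-11$, $-19$, $-43$, $-67$ and $-163$.
They asked whether one can deal with arbitrarily large nilpotency class
\cite[Question~2]{KP}, and pointed out that from class $3$ on, the
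Chebotarev density theorem controls only part of the structure.

In this paper, we give a partial answer that is valid in \emph{every} class.
In the Galois group of a finite nilpotent extension $L/K$, call an element of
an inertia group \emph{tame} if its order is prime to the residue
characteristic. We consider the following condition on $L/K$.
\begin{itemize}
\item[$(*)$] For every prime $q$ of $K$, the commutator of any two tame
inertia elements at primes above $q$ is central in $\Gal(L/K)$ and has order
at most $2$.
\end{itemize}
It passes to composita and to Galois subextensions. We write $K^{[c]}$ for the
compositum of all extensions of class at most $c$ that satisfy it.
Conjugate elements commute in a group of class $2$, so for $c\le2$ the group
$\Gal(K^{[c]}/K)$ is all of $G_K/\gamma_{c+1}$.

Our main result (Theorem \ref{thm:main}) concerns the fields
$\Q(\sqrt{-\ell})$, with $\ell>3$ a prime congruent to $3$ modulo $8$, that
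satisfy the condition above on the Hilbert class field.
For any two such fields we prove, unconditionally, that
$$
\Gal(K^{[c]}/K)\cong\Gal(K'^{[c]}/K')\qquad\text{for all }c\ge1.
$$
These groups have class exactly $c$. The result applies to the five fields of
Koymans and Pagano, and also to fields such as $\Q(\sqrt{-59})$, which has
class number~$3$. It implies that the quotient $G_K/\gamma_3^2\gamma_4$ of
class $3$, which is defined without reference to primes, does not
determine~$K$. We do \emph{not} settle the question for the full groups
$G_K/\gamma_{c+1}$ with $c\ge3$. The obstacle is discussed in the final section.

Like Koymans and Pagano, we use a back-and-forth argument that matches the
primes of two fields one at a time. Instead of power residue symbols, we match
the words that represent Frobenius elements in Koch's presentations
\cite{Koch}. For odd~$p$, the part of these words that is linear in a new
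prime can be prescribed at will. For $p=2$ it is subject to a reciprocity law,
which we express as a single identity in a free group.
In the analogy between primes and knots \cite{Mor}, condition $(*)$ is a
slight weakening of the relation that defines Milnor's link group \cite{Mil},
and the identity corresponds to the relation between the longitudes of a
string link used by Habegger and Lin \cite{HL}.

\section{Galois groups by generators and relations}
\label{S:pres}

A nilpotent profinite group is the product of its Sylow subgroups, so we fix a
prime $p$ until the final section. All subgroups and ideals are understood to be
closed, and we write $[a,b]=aba^{-1}b^{-1}$.

Let $\PP$ be the set of primes $s$ of $K$ of norm $\Nm s\equiv1\bmod p$.
These are the only finite primes outside $p$ that can ramify in a
$p$-extension. For finite $S\subset\PP$, let $G_S$ be the Galois group of the
maximal pro-$p$-extension of $K$ unramified outside $S$ and $p$.
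The field $K$ is called \emph{$p$-rational} if $G_\emptyset$ is a free
pro-$p$-group. We assume that we are in one of the following two cases:
\begin{itemize}
\item[(A)] $p$ is odd, $K$ is $p$-rational, and $\mu_p\not\subset K$;
\item[(B)] $p=2$, and $K=\Q(\sqrt{-\ell})$ for a prime $\ell\equiv3\bmod 8$.
\end{itemize}

Write $D_v$ for the maximal pro-$p$ quotient of the absolute Galois group of
$K_v$. The choice of a place above $v$ gives a \emph{local map} $D_v\to G_S$.
We use the following standard facts, valid if $p$ is odd or $K$ is totally
complex (\cite[Chapter~11]{Koch}, \cite[\S10.4 and \S10.7]{NSW}).
The group $G_S$ has cohomological dimension at most $2$, and the dimensions
$h^i$ of the groups $H^i(G_S,\FF_p)$ satisfy
\begin{equation}
\label{eq:ranks}
h^1-h^2=r_2+1,\qquad
h^2=\#S+\sum_{v\mid p}\delta(K_v)-\delta(K)+b_S.
\end{equation}
Here $r_2$ is the number of complex places, and $\delta(k)$ is $1$ or $0$
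according as $k$ contains $\mu_p$ or not. The integer $b_S\ge0$ does not
increase when $S$ grows, and it bounds the dimension of the kernel of the map
from $H^2(G_S,\FF_p)$ to the sum of the groups $H^2(D_v,\FF_p)$ for $v\in S$
and $v\mid p$.

In case (B) the class number is odd and $2$ is inert. By class field theory,
$G_\emptyset^\ab$ is the pro-$2$ part of the local unit group at $2$ modulo
$\pm1$, which is $\Z_2^2$. By \eqref{eq:ranks}, the field $K$ is $2$-rational,
and the local map at $2$ is onto $G_\emptyset$.
In both cases $G_\emptyset$ is therefore free of rank $d=r_2+1$, and
\eqref{eq:ranks} yields $b_S=0$ for all $S$. In case (A) it also shows that
$\delta(K_v)=0$ for $v\mid p$, so that $D_v$ is free for these $v$.

Let $\kappa\colon G_\emptyset\to\Z_p^*$ be the pro-$p$ part of the cyclotomic
character. We fix a basis $\bar x_1,\dots,\bar x_d$ of $G_\emptyset$ as
follows. In case (A), we take $\kappa(\bar x_1)$ to be a chosen generator of
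the image of $\kappa$, and $\kappa(\bar x_j)=1$ for $j>1$. In case (B) the
character $\kappa$ is onto $\Z_2^*$, and we take $\kappa(\bar x_1)=-1$ and
$\kappa(\bar x_2)=5$. In any pro-$p$-group mapping to $G_\emptyset$, we put
$$
r(x,y)=xyx^{-1}y^{-\kappa(x)}.
$$
For $s\in\PP$, the group $D_s$ is generated by a lift $\sigma$ of Frobenius and
a generator $\tau$ of inertia, subject to the single relation
$r(\sigma,\tau)=1$. We have $\kappa(\sigma)=\Nm s$. The image of such a
pair $(\sigma,\tau)$ under a local map will be called a \emph{tame pair} at $s$.

Let $F=F_S$ be the free pro-$p$-group on $x_1,\dots,x_d$ and on letters $t_s$
for $s\in S$. A \emph{presentation on $S$} consists of a homomorphism
$\pi\colon F\to G_S$ and elements $\sigma_s\in F$, such that $\pi(x_j)$ lifts
$\bar x_j$ and $(\pi(\sigma_s),\pi(t_s))$ is a tame pair at $s$. We put
$$
y_s=\sigma_st_s\sigma_s^{-1},\qquad r_s=r(\sigma_s,t_s)=y_st_s^{-\Nm s},
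\qquad R=\ker\pi.
$$

\begin{lemma}
\label{lem:pres}
The map $\pi$ is surjective, $R$ is the normal closure of the elements~$r_s$,
and their classes form a basis of $R^\ab$ as a $\Z_p[[G_S]]$-module.
\end{lemma}

\begin{proof}
The elements $\pi(t_s)$ normally generate the kernel of $G_S\to G_\emptyset$,
so $\pi$ is surjective. As $h^1=d+\#S$, the group $H^2(G_S,\FF_p)$ is dual to
$R/R^p[R,F]$, and restriction to $D_s$ corresponds to evaluation at $r_s$.
A class that vanishes at all $s\in S$ also vanishes above $p$: in case (A)
because $D_v$ is free, and in case (B) because its local invariants add up to
zero. It is then zero, since $b_S=0$.
So the $r_s$ normally generate $R$, and they do so minimally since $h^2=\#S$.
For a group of cohomological dimension at most $2$, the module $R^\ab$ is
projective \cite[\S5.6]{NSW}, hence free on any minimal set of generators.
\end{proof}

We next add a prime $q\notin S$ from $\PP$. Put $S^+=S\cup\{q\}$,
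$F^+=F_{S^+}$ and $t=t_q$. The subgroup $F$ is a retract of $F^+$, and the
kernel $N$ of the retraction is the normal closure of $t$. We have
$N^\ab=\Lambda t$, a free module of rank one over $\Lambda=\Z_p[[F]]$.

A presentation $(\pi^+,\sigma_s^+)$ on $S^+$ \emph{extends} $(\pi,\sigma_s)$
if $\pi^+$ induces $\pi$ on $F^+/N=F$, and $\sigma_s^+\in N\sigma_s$ for
$s\in S$. Its \emph{coordinates} are the image $\sigma\in F$ of $\sigma_q^+$
and the elements $n_s\in\Lambda$ defined by
$$
\sigma_s^+=(n_st)\cdot\sigma_s\quad\text{in }F^+/[N,N]=\Lambda t\rtimes F.
$$
If $\pi(\sigma)$ is a Frobenius element at $q$, there is an extension with
first coordinate~$\sigma$. Indeed, one lifts the elements $\pi(x_j)$ and the
local maps to $G_{S^+}$ in order to define $\pi^+$, and then uses that
$\pi^+(N)$ is the full kernel of $G_{S^+}\to G_S$ to choose the words.

We record how $r(x,y)$ varies with its arguments. For $e\in\Z_p$, let
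$\nu_e(y)=\sum_{i\ge1}\binom ei(y-1)^{i-1}$. If $a$ lies in an abelian normal
subgroup contained in $\ker\kappa$, viewed as a module under conjugation, then
$(ay)^e=(\nu_e(y)a)\cdot y^e$, and hence
\begin{equation}
\label{eq:vary}
\begin{aligned}
r(ax,y)&=\bigl((1-xyx^{-1})\,a\bigr)\cdot r(x,y),\\
r(x,ay)&=\bigl((x-r(x,y)\nu_{\kappa(x)}(y))\,a\bigr)\cdot r(x,y).
\end{aligned}
\end{equation}

We will only need coordinates to finite precision. By a \emph{level} we mean a
pair $(\Gamma,k)$, with $k\ge1$ and $\Gamma$ a finite quotient of $F$ through
which $\kappa\bmod p^k$ factors. We then write $\ga$ for the kernel of
$\Lambda\to(\Z/p^k\Z)[\Gamma]$. Two systems of coordinates \emph{agree} at this
level if their first entries have the same image in $\Gamma$, and their other
entries are congruent modulo $\ga$.

\section{Finding primes for odd \texorpdfstring{$p$}{p}}
\label{S:odd}

In case (A), there are no restrictions on the coordinates at a finite level.
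The proof solves an embedding problem with the help of an auxiliary prime, a
technique that goes back to Scholz, Reichardt and Neukirch \cite{Neu}.
A single prime suffices here because the kernel is a cyclic module.

\begin{theorem}
\label{thm:odd}
In case \textup{(A)}, let a presentation on $S$ and a level $(\Gamma,k)$ be
given. For all $\sigma\in F$ and $(n_s)\in\Lambda^S$, there are a prime
$q\in\PP\setminus S$ and an extension to $S\cup\{q\}$ whose coordinates agree
with $(\sigma,(n_s))$ at this level.
\end{theorem}

\begin{proof}
Let $\bar\Gamma$ be the quotient of $\Gamma$ by the image of $R$. Let $A$ be the
quotient of $(\Z/p^k\Z)[\bar\Gamma]$ by the left ideal generated by
$\sigma-\kappa(\sigma)$, and denote the class of $1$ in $A$ by~$t$.
This is a finite $G_S$-module, and we have a natural surjection
$F^+\to A\rtimes F$.

Put $\tilde\sigma_s=(n_st)\cdot\sigma_s\in A\rtimes F$, and write
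$r(\tilde\sigma_s,t_s)=a_sr_s$ with $a_s\in A$. By Lemma~\ref{lem:pres}, there
is an $F$-equivariant homomorphism $f\colon R\to A$ with $f(r_s)=a_s$.
Its graph $\{f(w)w:w\in R\}$ is a normal subgroup of $A\rtimes F$, and the
quotient is an extension
$$
1\to A\longrightarrow E\longrightarrow G_S\to1
$$
in which $r(\tilde\sigma_s,t_s)=1$. For each $s\in S$, the pair
$(\tilde\sigma_s,t_s)$ therefore defines a lift $\rho_s\colon D_s\to E$ of the
local map at $s$. We will lift $G_K\to G_S$ to $E$ in a way that
induces all the $\rho_s$, up to conjugation by $A$.

Let $M/K$ be the extension cut out by $\bar\Gamma$ and $\mu_{p^k}$. Its group is
$\bar\Gamma\times\Delta$, where $\Delta=\Gal(K(\mu_p)/K)$ is nontrivial of order
prime to $p$. As $\Delta$ has no invariants in $A^*=\Hom(A,\mu_{p^k})$, we have
\begin{equation}
\label{eq:vanish}
H^1(\Gal(M/K),A^*)=0.
\end{equation}
A class in $H^1(K,A^*)$ that is everywhere locally trivial vanishes on $G_M$ by
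the Chebotarev density theorem, so it is zero. By Poitou--Tate duality
\cite[\S8.6]{NSW}, a class in $H^2(K,A)$ that is everywhere locally trivial is
zero as well.

Our lifting problem is locally solvable: at $S$ by the $\rho_s$, above $p$
because $D_v$ is free, at infinity because $p$ is odd, and elsewhere by an
unramified lift. It therefore has a global solution $\rho_0\colon G_K\to E$.
Let $\Sigma$ be a finite set of places containing $S$, the places above $p$ and
$\infty$, and those at which $\rho_0$ ramifies. For $v\in S$, let
$z_v\in H^1(K_v,A)$ be the class that twists $\rho_0$ into $\rho_v$. For
$v\mid p\infty$, put $z_v=0$. For the other $v\in\Sigma$, let $z_v$ twist
$\rho_0$ into an unramified lift.

Let $\Xi$ be the finite group of classes in $H^1(K,A^*)$ that are unramified
outside~$\Sigma$. We claim that the homomorphism
\begin{equation}
\label{eq:onto}
G_M\longrightarrow\Hom(\Xi,\mu_{p^k}),\qquad
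h\longmapsto\bigl(\xi\mapsto\xi(h)(t)\bigr),
\end{equation}
is surjective. Suppose that $\xi(h)(t)$ is trivial for all $h\in G_M$. The
restriction of $\xi$ to $G_M$ is $G_K$-equivariant, so all $\xi(h)$ also vanish
on the conjugates of $t$, which generate $A$. Hence $\xi=0$ by
\eqref{eq:vanish}, and the claim follows by duality.

Any $g\in G_K$ with image $(\sigma,1)$ in $\bar\Gamma\times\Delta$ acts on $t$
as it acts on $\mu_{p^k}$. The value $\xi(g)(t)$ therefore depends only on the
cohomology class of $\xi$. By \eqref{eq:onto} and the Chebotarev density
theorem, we can choose for $g$ a Frobenius element at a prime $q\notin\Sigma$
in such a way that $\xi\mapsto\xi(g)(t)$ is any prescribed character of $\Xi$.
Such a prime $q$ lies in $\PP$.

Fix a generator $\zeta$ of $\mu_{p^k}$, and use it to identify $\mu_{p^k}$ with
$p^{-k}\Z/\Z$. The map $\mu_{p^k}\to A$ sending $\zeta$ to $t$ is equivariant
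for the decomposition group at $q$. Let $z_q\in H^1(K_q,A)$ be the image of the
Kummer class of a uniformizer. By local class field theory, the local duality
pairing of $z_q$ with $\xi\in\Xi$ is $\xi(g)(t)$, up to a universal sign.
We can thus choose $q$ such that
$$
\sum_{v\in\Sigma\cup\{q\}}\langle z_v,\xi\rangle_v=0
\qquad\text{for all }\xi\in\Xi.
$$
The unramified classes in $H^1(K_q,A)$ and $H^1(K_q,A^*)$ are exact annihilators
of each other. So the Poitou--Tate sequence provides a global class, unramified
outside $\Sigma\cup\{q\}$, that equals $z_v$ at each $v\in\Sigma$ and differs
from $z_q$ at $q$ by an unramified class. Twisting $\rho_0$ by it, we obtain a
lift $\rho\colon G_{S^+}\to E$ that is $A$-conjugate to $\rho_s$ at each
$s\in S$, and that sends a generator $\tau_q$ of inertia at $q$ to $t$.

It remains to choose the presentation. Let $V$ be the kernel of
$G_{S^+}\to G_S$. We have $\rho(V)=A$. We can therefore lift $\pi(x_j)$ to an
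element that $\rho$ sends to the image of $x_j$, and lift the local map at $s$
to one whose composite with $\rho$ is exactly $\rho_s$. Together with
$\pi^+(t)=\tau_q$, this defines $\pi^+$, and $\rho\circ\pi^+$ is the natural map
$F^+\to E$.

Choose words $\sigma_s^+\in N\sigma_s$ for the lifted Frobenius elements. As $g$
and $\sigma$ have the same image in $\bar\Gamma$, we can choose a word
$\sigma_q^+$ for $g$ whose image $\sigma'\in F$ equals $\sigma$ in $\Gamma$.
The words $\sigma_s^+$ and $\tilde\sigma_s$ have the same image in $E$, so the
coordinates $n_s'$ of this extension satisfy
$$
n_s'-n_s\in\ga+\ker\bigl(\Lambda\to\Z_p[[G_S]]\bigr)
+\Lambda\,(\sigma'-\kappa(\sigma')).
$$
An element $\lambda$ in the sum of the last two ideals annihilates the class of
$\tau_q$ in $V^\ab$. Since $\pi^+$ maps $[N,N]$ onto $[V,V]$, the element
$\lambda t\in N^\ab$ lifts to $N\cap\ker\pi^+$. Multiplying the words
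$\sigma_s^+$ by such lifts, we achieve $n'_s\equiv n_s\bmod\ga$.
\end{proof}

\section{Reciprocity at 2}
\label{S:two}

In this section we are in case (B). Theorem \ref{thm:odd} is then false, if only
because of quadratic reciprocity. We will see that, for suitably normalized
presentations, the first coordinate $\sigma$ \emph{determines} all the others.

Let $\Phi$ be a free pro-$2$-group of finite rank $n$ mapping to $G_\emptyset$.
Let $\gm$ be the maximal ideal of $\Z_2[[\Phi]]$, and $J$ the kernel of
$\kappa\colon\Z_2[[\Phi]]\to\Z_2$. Then $\Z_2[[\Phi]]=\Z_2\oplus J$ and
$\gm J=J\gm$. The ring automorphism $g\mapsto\kappa(g)g$ carries $J$ to the
augmentation ideal. Hence $J$ is a free right module of rank $n$, and
$g\mapsto g-\kappa(g)$ induces an isomorphism
\begin{equation}
\label{eq:J}
\Phi/\Phi^2\cong J/J\gm.
\end{equation}
By Nakayama's lemma, any lift of a basis of $J/J\gm$ is a basis of $J$.

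We first put the group $D=D_v$ at the prime $v=2$ in a form that does not depend
on $K$. It is a Demushkin group, of cohomological dimension $2$, with four
generators and one relation \cite[\S7.5]{NSW}. We use successive approximation,
as in the classification of such groups \cite{Lab}.

\begin{lemma}
\label{lem:dyadic}
The group $D$ has generators $a_1,a_2,b_1,b_2$ that map to
$\bar x_1,\bar x_2,1,1$ in $G_\emptyset$, with defining relation
$r(a_1,b_1)\,r(a_2,b_2)=1$.
\end{lemma}

\begin{proof}
As $D$ surjects onto $G_\emptyset$, it has four generators with these images.
Let $\Phi$ be the free group on them, and $T$ the normal closure of $b_1$ and
$b_2$. Then $\Phi/T=G_\emptyset$, and $T^\ab$ is free on $b_1,b_2$ over
$\Lambda=\Z_2[[G_\emptyset]]$. The defining relator $w$ lies in $T$. Write its
class in $T^\ab$ as $\alpha_1b_1+\alpha_2b_2$.

For a finite $\Lambda$-module $A$, the group $H^2(D,A)$ is the quotient of $A$ by
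the values at $w$ of the cocycles on $\Phi$, which is
$A/(\alpha_1A+\alpha_2A)$. By local duality, it has the same order as $A/JA$,
where $J\subset\Lambda$ is the kernel of $\kappa$. Taking $A=\mu_{2^n}$ for all
$n$, we find $\alpha_1,\alpha_2\in J$. Taking for $A$ the finite quotient rings
of $\Lambda$, we then find $\alpha_1\Lambda+\alpha_2\Lambda=J$. So
$\alpha_j=\sum_i(\bar x_i-\kappa(\bar x_i))P_{ij}$ for an invertible matrix
$(P_{ij})$. Replace $b_i$ by an element of $T$ with class $\sum_jP_{ij}b_j$. Then
$$
\varepsilon=r(a_1,b_1)\,r(a_2,b_2)\,w^{-1}
$$
lies in $T_2$, where $T_i$ denotes the lower central series of $T$.

Suppose that $\varepsilon\in T_i$ with $i\ge2$, and put $M=T_i/T_{i+1}$.
Multiplying $b_j$ on the left by $h\in T_i$ adds $(\bar x_j-\kappa(\bar x_j))h$
to the class of $\varepsilon$ in $M$. In this way we can add any element of $JM$.
Multiplying $a_j$ on the left by $g\in T_{i-1}$ adds $[g,a_jb_ja_j^{-1}]$, which
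is additive in $g$. These commutators generate $M$ over $\Lambda=\Z_2\oplus J$,
so their sums cover $M/JM$. The two operations together therefore move
$\varepsilon$ into $T_{i+1}$. The process converges to a basis of $\Phi$ for
which $\varepsilon=1$.
\end{proof}

Fix such generators, and suppose that $S$ is ordered. A \emph{balanced}
presentation on $S$ is a presentation together with elements $u_1,u_2\in F$,
such that $\pi$ sends $(x_1,x_2,u_1,u_2)$ to the image of $(a_1,a_2,b_1,b_2)$
under a local map, and such that
\begin{equation}
\label{eq:balance}
r(x_1,u_1)\,r(x_2,u_2)\prod_{s\in S}r(\sigma_s,t_s)=1
\qquad\text{in the free group }F.
\end{equation}
For $S=\emptyset$ we obtain one by taking $u_1=u_2=1$. In general, the $u_j$ lie
in the normal closure of the $t_s$. By \eqref{eq:vary}, the variation of the
factors of \eqref{eq:balance} with $u_j$ and $\sigma_s$ is given by the elements
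\begin{equation}
\label{eq:beta}
\beta_j=x_j-r(x_j,u_j)\,\nu_{\kappa(x_j)}(u_j)\quad(j=1,2),\qquad
\beta_s=1-y_s\quad(s\in S).
\end{equation}
Under \eqref{eq:J}, the element $\beta_s$ corresponds to $t_s$, and $\beta_j$ to
$x_j$ times a product of letters $t_s$. So \emph{these elements form a basis of
$J$}, whether or not \eqref{eq:balance} holds.

For a \emph{balanced extension} we place $q$ last in the ordering, and also
require $u_j^+\in Nu_j$. This gives two more coordinates $n_1,n_2\in\Lambda$,
defined by $u_j^+=(n_jt)\cdot u_j$ in $F^+/[N,N]$.

\begin{lemma}
\label{lem:balance}
Let a balanced presentation on $S$ be given, and let $\sigma\in F$ map to a
Frobenius element at $q\in\PP\setminus S$. Then there is a balanced extension to
$S^+$ with first coordinate $\sigma$.
\end{lemma}

\begin{proof}
Lifting the local maps, including the one at $2$, we find an extension that has
all required properties except possibly \eqref{eq:balance}. We drop the
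superscripts on its words, and write $\tau_s=t_s$ for $s\in S^+$. Put
$$
R^+=\ker\pi^+,\qquad W_1=N\cap R^+,\qquad W_{i+1}=[W_i,R^+].
$$
The quotients $M_i=W_i/W_{i+1}$ are modules over $\Omega=\Z_2[[G_{S^+}]]$. In this
proof, $J$ denotes the kernel of $\kappa$ on $\Omega$. With
$r_0=r(x_1,u_1)r(x_2,u_2)$ and $r_s=r(\sigma_s,\tau_s)$, the error term
$$
\varepsilon=r_0\prod_{s\in S^+}r_s
$$
lies in $W_1$, because the presentation on $S$ is balanced. Keeping $\pi^+$
fixed, we allow the following moves:
\begin{itemize}
\item[(a)] multiply a word $\sigma_s$ or $u_j$ on the left by an element of $W_1$;
\item[(b)] conjugate a pair $(\sigma_s,\tau_s)$ by an element of $N$;
\item[(c)] replace $\tau_q$ by $\tau_q^e$, with $e\in\Z_2^*$.
\end{itemize}
They do not change images in $F$. After each move, the pairs
$(\sigma_s,\tau_s)$ still map to tame pairs, and the $x_j$ and $\tau_s$ still
form a basis of $F^+$.

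Suppose that $\varepsilon\in W_i$. As the elements \eqref{eq:beta} generate $J$,
moves (a) with elements of $W_i$ add an arbitrary element of $JM_i$ to the class
of $\varepsilon$ in $M_i$. In order to move $\varepsilon$ into $W_{i+1}$, it
therefore suffices to bring its class into $JM_i$.

Let first $i=1$. The retraction maps $R^+$ onto $R$ with kernel $W_1$. As $R$ is
free, this surjection splits, so $M_1$ is the kernel of $(R^+)^\ab\to R^\ab$.
By Lemma \ref{lem:pres},
$$
M_1=\Omega r_q\oplus\bigoplus_{s\in S}Ir_s,\qquad
I=\ker\bigl(\Omega\to\Z_2[[G_S]]\bigr).
$$
Conjugating the pair at $s\in S$ by $g\in N$ adds $(g-1)r_s$ to the class of
$\varepsilon$. The elements $g-1$ generate $I$ as a left ideal, and
$g\mapsto g-1$ is a homomorphism $N\to I/JI$. Since $\Omega=\Z_2\oplus J$, this
homomorphism is surjective. So we can bring the coefficient of $r_s$ into $JI$.

The coefficient of $r_q$ is $\lambda+1$, where $\lambda$ is its coefficient in
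$r_0$. The local invariants of a class in $H^2(G_{S^+},\FF_2)$ are its values at
$r_0$ and at the $r_s$, and they add up to zero. Hence
$\varepsilon\in(R^+)^2[R^+,F^+]$, and $\kappa(\lambda)$ is odd. Move (c) replaces
the class of $r_q$ by $\nu_e(\tau_q^{\Nm q})r_q$, and
$\kappa(\nu_e(\tau_q^{\Nm q}))=e$. With $e=-\kappa(\lambda)$, the coefficient of
$r_q$ lies in~$J$. This completes the case $i=1$.

For $i\ge2$, conjugating the pair at $s\in S^+$ by $g\in W_{i-1}$ adds $[g,r_s]$
to the class of $\varepsilon$, and this is additive in $g$. The current elements
$r_s$ normally generate $R^+$, so these commutators generate $M_i$ over $\Omega$.
Their sums therefore cover $M_i/JM_i$, as required.

For $i\ge2$, the moves at step $i$ use elements of
$W_{i-1}\subset R^+\cap\gamma_{i-1}(F^+)$. So they do not change images in
$G_{S^+}$, and the process converges to a system with $\varepsilon=1$.
The automorphism of $F^+$ that fixes the $x_j$ and sends $t_s$ to $\tau_s$
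induces the identity on $F^+/N$. Composing $\pi^+$ with it, and applying its
inverse to the words, we obtain a balanced extension.
\end{proof}

We now compute the coordinates of a balanced extension. Index the factors of
\eqref{eq:balance} by $v\in\{1,2\}\cup S$. Let $P_v\in F$ be the product of the
factors preceding the one with index $v$, and put $\theta_v=P_v\beta_v$.
As $\theta_v\equiv\beta_v\bmod J\gm$, the $\theta_v$ form a basis of the right
ideal $J\subset\Lambda$. In $F^+/[N,N]$ the last factor $r_q$ equals
$(\sigma-\kappa(\sigma))t$. By \eqref{eq:vary}, the identity \eqref{eq:balance}
for $S^+$ thus gives
\begin{equation}
\label{eq:law}
\sum_v\theta_vn_v=\kappa(\sigma)-\sigma.
\end{equation}
This is our reciprocity law: the $n_v$ are the coordinates of
$\kappa(\sigma)-\sigma$ in the basis $(\theta_v)$. It leads to the following
substitute for Theorem \ref{thm:odd}.

\begin{theorem}
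\label{thm:two}
Let $K$ and $K'$ be as in \textup{(B)}, with balanced presentations on ordered
sets $S$ and $S'$ of the same size, and identify $F_{S'}$ with $F=F_S$.
Let $(\Gamma,k)$ be a level such that the elements $u_j$, $y_s$ and $r_s$ of the
two presentations have the same images in $\Gamma$. Then for every balanced
extension of the first presentation, there is a balanced extension of the second
whose coordinates agree with it at this level.
\end{theorem}

\begin{proof}
Let $(\sigma,(n_v))$ be the given coordinates, and let $(\theta_v')$ be the basis
of $J$ for the second presentation. By hypothesis,
$\theta_v'\equiv\theta_v\bmod\ga$. So \eqref{eq:law} gives
$$
\sum_v\theta_v'n_v=\kappa(\sigma)-\sigma+\eta
\qquad\text{with }\eta\in J\cap\ga.
$$
Let $F_1$ be the kernel of $F\to\Gamma$. For $h\in F_1$, the element
$\varphi(h)=\kappa(h)^{-1}h-1$ lies in $J\cap\ga$, and $\varphi$ induces a
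homomorphism $F_1\to\ga/J\ga$. The left ideal $\ga$ is generated by $2^k$ and the
elements $\varphi(h)$, so
$$
\ga=2^k\Z_2+\varphi(F_1)+J\ga,\qquad\text{and hence}\qquad
J\cap\ga=\varphi(F_1)+J\ga.
$$
Choose $h\in F_1$ with $\varphi(h)\equiv-\kappa(\sigma)^{-1}\eta\bmod J\ga$.
Since $\kappa(h)\equiv1\bmod2^k$, we have
$$
\kappa(\sigma h)-\sigma h
=\kappa(h)\bigl(\kappa(\sigma)-\sigma-\sigma\varphi(h)\bigr)
\equiv\kappa(\sigma)-\sigma+\eta\pmod{J\ga}.
$$
It follows that the set of $\sigma'\in\sigma F_1$ satisfying
$$
\kappa(\sigma')-\sigma'\equiv\sum_v\theta_v'n_v\pmod{J\ga}
$$
is nonempty. It is open, as $J\ga=\bigoplus_v\theta_v'\ga$ is open in $J$.
By the Chebotarev density theorem, it contains an element $\sigma'$ that maps to
a Frobenius element at an odd prime $q'\notin S'$ of $K'$.
Lemma \ref{lem:balance} provides a balanced extension with first coordinate
$\sigma'$. By \eqref{eq:law}, its other coordinates are congruent to the $n_v$
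modulo $\ga$.
\end{proof}

\section{Matching the primes of two fields}
\label{S:match}

We return to arbitrary $p$, and fix $c\ge1$. In case (B), all presentations and
extensions in this section are understood to be balanced.

For $s\in S$, let $m_s$ be the largest power of $p$ dividing $\Nm s-1$. Let
$N_s\subset F$ be the normal closure of $t_s$, and put $C_s=[N_s,N_s]$.
We define $U_S$ as the largest quotient of $F$ of class at most $c$ in which, for
all $s\in S$, we have $t_s^{m_s^c}=1$ and the image of $C_s$ is central and killed
by $2$. It depends only on $p$, $c$, $d$ and the numbers~$m_s$. Let
$C\subset U_S$ be the central subgroup generated by the images of the $C_s$.
For odd $p$ it is trivial.

Let $Q_S$ be the quotient of $G_S$ that corresponds to the subextension lying in
$K^{[c]}$. The relation $[\sigma,\tau]=\tau^{\Nm s-1}$ for a tame pair shows
that $\tau^{m_s^c}\in\gamma_{c+1}(G_S)$. By Lemma \ref{lem:pres} and the
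definition of $(*)$, a presentation therefore induces an isomorphism
\begin{equation}
\label{eq:Q}
Q_S\cong U_S\big/\bigl\langle\!\bigl\langle\,
y_st_s^{-\Nm s}:s\in S\,\bigr\rangle\!\bigr\rangle .
\end{equation}
The Sylow $p$-subgroup of $\Gal(K^{[c]}/K)$ is the projective limit of the
groups $Q_S$.

Now let $K$ and $K'$ be two fields as in (A) or (B), with the same $r_2$ and the
same image of $\kappa$. In case (A) we choose the same generator of this image
for both. We say that presentations on $S$ and $S'$ \emph{match} under a
bijection $s\mapsto s'$, order preserving in case (B), if the following hold:
\begin{enumerate}
\item $m_s=m_{s'}$ and $\Nm s\equiv\Nm s'\bmod m_s^c$ for all $s$, so that we
may identify $U_S$ with~$U_{S'}$;
\item $y_s=y_{s'}$ in $U_S$ for all $s$;
\item in case (B), we have $u_j=u_j'$ in $U_S/C$ for $j=1,2$.
\end{enumerate}
We then have $r_s=r_{s'}$ in $U_S$, and \eqref{eq:Q} yields an isomorphism
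$Q_S\cong Q_{S'}$.

\begin{lemma}
\label{lem:forth}
Suppose that presentations on $S$ and $S'$ match, and let $q\in\PP\setminus S$.
Then they have matching extensions to $S\cup\{q\}$ and $S'\cup\{q'\}$, for some
prime $q'$ of~$K'$.
\end{lemma}

\begin{proof}
Extend the first presentation to $S^+$, using Lemma \ref{lem:balance} in case (B).
Put $U^+=U_{S^+}$, with its central subgroup $C^+$, and let $\bar N$ be the image
of $N$ in $U^+$. As a subgroup of a finitely generated nilpotent pro-$p$-group,
$\bar N$ is finitely generated. The group $B=\bar N^\ab$ is killed by $m_q^c$,
so it is a finite quotient of $\Lambda t$. The inclusion $F\subset F^+$ induces a
map $U_S\to U^+$ that sends $C$ into $C^+$. Hence $F$ acts on $B$ through $U_S/C$.

Choose a level $(\Gamma,k)$ with $p^k>m_q^c$, such that $\Gamma$ is a quotient of
$U_S/C$ through which the action on $B$ factors. By Theorem \ref{thm:odd} or
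Theorem \ref{thm:two}, the second presentation has an extension by a prime $q'$
whose coordinates agree with those for $q$ at this level. We check that the
extensions match.

We have $\Nm q'=\kappa(\sigma')\equiv\kappa(\sigma)=\Nm q\bmod p^k$, which
gives (1). For $s\in S$, write $\sigma_s^+=n\sigma_s$ and
$\sigma_{s'}^+=n'\sigma_{s'}$ with $n,n'\in N$. Then $n$ and $n'$ have the same
image in $B$, so in $U^+$ they differ by an element of the central subgroup
$[\bar N,\bar N]\subset C^+$. Therefore
$$
y_s^+=ny_sn^{-1}=n'y_{s'}n'^{-1}=y_{s'}^+\qquad\text{in }U^+.
$$
In the same way, $u_j^+$ and $u_j'^+$ agree modulo $C^+$, which gives (3).

It remains to compare $y_q$ and $y_{q'}$. For odd $p$ we have $\bar N=B$, and
these elements are $\sigma t$ and $\sigma't$, which are equal. For $p=2$ we use
the identity \eqref{eq:balance} for the two extensions. Multiplying $u_j^+$ by
$z\in C^+$ multiplies $r(x_j,u_j^+)$ by $z^{1-\kappa(x_j)}=1$. So in $U^+$, the
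two identities agree in all factors but the last. The last factors
$y_qt^{-\Nm q}$ and $y_{q'}t^{-\Nm q'}$ must then agree as well, and
$y_q=y_{q'}$.
\end{proof}

\begin{theorem}
\label{thm:p}
Let $K$ and $K'$ both satisfy \textup{(A)} or both satisfy \textup{(B)}. Suppose
that they have the same number of complex places and the same image of $\kappa$.
Then for every $c\ge1$, the groups $\Gal(K^{[c]}/K)$ and $\Gal(K'^{[c]}/K')$ have
isomorphic Sylow $p$-subgroups.
\end{theorem}

\begin{proof}
The presentations on the empty sets match. Enumerate the sets $\PP$ of the two
fields, and apply Lemma \ref{lem:forth} alternately to the first unused prime of
$K$ and, with the roles reversed, to the first unused prime of $K'$. We obtain
increasing sequences $S_n$ and $S_n'$ that exhaust both sets, with matching
presentations that extend one another. The isomorphisms $Q_{S_n}\cong Q_{S'_n}$
send the generators $x_j$ and $t_s$ to $x_j$ and $t_{s'}$. They are therefore
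compatible with the projections, and we can pass to the limit.
\end{proof}

\section{Imaginary quadratic fields}
\label{S:fields}

To apply Theorem \ref{thm:p} at all primes at once, we need fields that are
$p$-rational for every $p$. For imaginary quadratic $K$, let $A_K=G_K^\ab$, and
let $T\subset A_K$ be the image under the Artin map of the product, over all
finite primes, of the local groups of roots of unity. Angelakis and Stevenhagen
show in \cite[\S4]{AS} that $A_K/T$ is a free $\Zhat$-module of rank $2$ if the
Hilbert class field of $K$ lies in the compositum of the $\Z_p$-extensions of $K$
for all $p$.

\begin{theorem}
\label{thm:main}
Let $\mathcal K$ be the set of fields $\Q(\sqrt{-\ell})$, with $\ell>3$ a prime
congruent to $3$ modulo $8$, whose Hilbert class field lies in the compositum of
their $\Z_p$-extensions for all $p$. Then for all $K,K'\in\mathcal K$ and all
$c\ge1$, there is an isomorphism of profinite groups
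$$
\Gal(K^{[c]}/K)\cong\Gal(K'^{[c]}/K').
$$
\end{theorem}

\begin{proof}
For $p=2$ both fields satisfy (B). Let $p$ be odd, and $K\in\mathcal K$. No
completion of $K$ above $p$ contains $\mu_p$: for $p\ge5$ its degree is too small,
and the prime $3$ is unramified. The $p$-part of $T$ is therefore generated by the
inertia groups at the primes outside $p$. So $G_\emptyset^\ab$ is the $p$-part of
$A_K/T$, which is $\Z_p^2$. By \eqref{eq:ranks}, the group $G_\emptyset$ is free,
and $K$ satisfies (A). As $K$ has degree prime to $p$, the image of $\kappa$ is
$1+p\Z_p$. Now apply Theorem \ref{thm:p}, and take the product over all $p$.
\end{proof}

These groups surject onto the free pro-$p$-group of class $c$ on two generators,
for every $p$, so they have class exactly $c$. For $c=3$ we obtain a statement
in which no inertia groups occur.

\begin{corollary}
The isomorphism type of $G_K/\gamma_3^2\gamma_4$ is the same for all
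$K\in\mathcal K$.
\end{corollary}

\begin{proof}
In a finite nilpotent extension, the tame inertia elements above a given prime
are powers of conjugates of a single element. Their commutators therefore lie in
$\gamma_3$. So all finite quotients of $G_K/\gamma_3^2\gamma_4$ satisfy $(*)$,
and this group is the quotient of $\Gal(K^{[3]}/K)$ by the squares in its third
lower central subgroup.
\end{proof}

Membership of $\mathcal K$ can be decided by the finite computation in
\cite[\S5]{AS}. The set contains the five fields of class number $1$ with
$\ell=11,19,43,67,163$. By \cite[Table~1]{AS}, it contains every field
$\Q(\sqrt{-\ell})$ with $\ell\equiv3\bmod8$ whose class number is an odd prime
below $100$, apart from the exceptions listed there. For class number~$3$, this
gives the eleven fields with
$$
\ell=59,\ 83,\ 139,\ 211,\ 283,\ 307,\ 379,\ 499,\ 547,\ 883,\ 907.
$$
The congruence condition on $\ell$ cannot be dropped, as $\Q(\sqrt{-7})$ has a
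different group already for $c=2$ by \cite[Corollary~1.5]{KP}.

\begin{remark*}
Sections \ref{S:odd} and \ref{S:two} make no use of $(*)$. They control the words
$\sigma_s^+$ modulo $[N,N]$, and the word $\sigma_q^+$ modulo $N$. Condition $(*)$
is what makes this sufficient in Lemma \ref{lem:forth}. To treat the full group
$G_K/\gamma_4$ in the same way, one would also have to prescribe the component of
$\sigma_q^+$ in $N$. It involves power residue symbols between the conjugates of a
single prime above $q$, which are analogues of the spin of Friedlander, Iwaniec,
Mazur and Rubin \cite{FIMR}. We are not able to prescribe these symbols
simultaneously.
\end{remark*}

\end{document}
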